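# A short proof that the tiling of $\mathbb R^5$ by crosses is unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horak and Hromada proved that, up to congruence, there is exactly one tiling of $\mathbb R^5$ by crosses. We give a short, self-contained proof with no case analysis and no computer calculation. We also show that every tiling of $\mathbb R^n$ by crosses is regular when $2n+1$ is prime.

## 1. Introduction

Let $S=\{0,\pm e_1,\dots,\pm e_n\}$. The *cross* is $K=S+[0,1]^n$. A *tiling by crosses* is a set $T\subset\mathbb R^n$ such that the translates $t+K$, $t\in T$, cover $\mathbb R^n$ and have disjoint interiors. It is *regular* if $T$ lies in a translate of $\mathbb Z^n$.

Since $S=-S$, a set $T\subset \mathbb Z^n$ is a tiling exactly when
$$|T\cap(x+S)|=1\qquad\text{for all }x\in\mathbb Z^n. \tag{1}$$
Such a set is also called a perfect Lee code of radius one. Golomb and Welch [1] constructed one in every dimension. For $n=5$ it is
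$$\Lambda=\{x\in\mathbb Z^5:\ x_1+2x_2+3x_3+4x_4+5x_5\equiv0 \pmod{11}\}.$$

**Theorem A** (Horak and Hromada [4]). *Every tiling of $\mathbb R^5$ by crosses is obtained from $\Lambda$ by permuting coordinates, changing their signs, and translating.*

**Previous results.** If $2n+1$ is composite, there are non-regular tilings (Szabó [8]) and $2^{\aleph_0}$ non-congruent regular ones (Horak and AlBdaiwi [3]). Horak and AlBdaiwi conjectured that the regular tiling is unique when $2n+1$ is prime, and proved this for $n=2,3$. Horak and Kim [5] later treated all generating tiles of prime size at most $7$. This does not include the five-dimensional cross, which has size $11$.

The only earlier proof of Theorem A that I know is the one in [4]. It counts the codewords of each type within Lee distance $5$ of a codeword. It then classifies these neighbourhoods by a case analysis based on triangle decompositions of complements of cubic graphs. Finally, it matches adjacent neighbourhoods using tables.

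**What is new.** The main contribution is a new proof of Theorem A, which classifies no neighbourhoods. A single arithmetic progression shows that the tiling has a period $(\pm1,\dots,\pm1)$. The pigeonhole principle then shows that, modulo $11$, its sections by coordinate planes are lines. This forces it to be a hyperplane.

We exclude non-regular tilings by the following result. In [4] it is proved under the extra hypothesis that the regular tiling of $\mathbb R^n$ is unique.

**Theorem B.** *If $2n+1$ is prime, every tiling of $\mathbb R^n$ by crosses is regular.*

We make no claim about uniqueness for $n\ge6$.

**Credit.** The two lemmas of Section 2 are known tools, and we reprove them. Lemma 1 is due to Szegedy [9], and the proof is that of Horak and Kim [5]. The Fourier argument of Lemma 2 was applied to these codes, for axis-parallel lines, by Hatami and Hatami [2]. The case $k=1$ of Step 1 below is also obtained in [4], at the end of its two counting phases. The pigeonhole argument of Step 3 proves a very easy case of the Rédei–Megyesi theorem on directions [6]. Section 4 uses a classical observation about lines through cube tilings (see [7]).

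No result of these papers is assumed. We use only Fourier expansion on a finite abelian group and the irreducibility of $1+X+\dots+X^{p-1}$ over $\mathbb Q$ for prime $p$.

## 2. Two lemmas

In this section $p=2n+1$ is prime, $\mathbb F=\mathbb Z/p\mathbb Z$, and $T\subset\mathbb Z^n$ satisfies (1). Let $f$ be the indicator function of $T$.

**Lemma 1.** *$T+pe_i=T$ for every $i$.*

*Proof.* Let $\tau_s$ be the shift $(\tau_sh)(x)=h(x+s)$, and put $\sigma=\sum_{s\in S}\tau_s$. By (1) we have $\sigma f=1$, so $\sigma^pf=p^{p-1}$. The shifts commute, so $\sigma^p\equiv\sum_{s\in S}\tau_{ps}\pmod p$. Hence $p$ divides $\sum_{s\in S}f(x+ps)$ for every $x$. This sum has $p$ terms, each $0$ or $1$, so all its terms are equal. In particular $f(x+pe_i)=f(x)$. ∎

Thus $T$ is the preimage of a set $C\subset\mathbb F^n$ that also satisfies (1). We call the elements of $C$ *codewords*. Regard $f$ as a function on $\mathbb F^n$ and expand it:
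$$f(x)=\sum_{a\in\mathbb F^n}c_a\,\zeta^{a\cdot x},\qquad \zeta=e^{2\pi \mathrm i/p}.$$
Call $a$ a *frequency* if $a\ne0$ and $c_a\neq0$. Call a set $A\subset\mathbb F^n$ *balanced* if, for every frequency $a$, the map $y\mapsto a\cdot y$ takes each value in $\mathbb F$ equally often on $A$.

**Lemma 2.**

(a) *The coordinates of a frequency are $1,2,\dots,n$, up to order and signs.*

(b) *Every translate of a balanced set $A$ contains exactly $|A|/p$ codewords.*

(c) *If $u\ne 0$ and $a\cdot u\ne0$ for all frequencies $a$, then every line with direction $u$ contains exactly one codeword. In particular, every axis-parallel line contains exactly one codeword.*

*Proof.* For every $A\subset \mathbb F^n$,
$$|C\cap(x+A)|=\sum_{y\in A}f(x+y)=\sum_a c_a\Big(\sum_{y\in A}\zeta^{a\cdot y}\Big)\zeta^{a\cdot x}. \tag{2}$$
For $A=S$ the left side is the constant $1$. Comparing coefficients gives $c_0=1/p$, and $\sum_{s\in S}\zeta^{a\cdot s}=0$ for every frequency $a$. The minimal polynomial of $\zeta$ is $1+X+\dots+X^{p-1}$, so the $p$ exponents $0,\pm a_1,\dots,\pm a_n$ must be all the elements of $\mathbb F$. This is (a).

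If $A$ is balanced, only the term $a=0$ survives in (2), which gives (b). For (c), apply (b) to $A=\mathbb Fu$, and note that $a\cdot e_i\neq0$ by (a). ∎

## 3. Proof of Theorem A for regular tilings

Let $n=5$ and $p=11$. After a translation, $T\subset\mathbb Z^5$. Let $C\subset\mathbb F^5$ be as above.

### Step 1. Opposite vertices

*For every codeword $x$ and every nonzero $k\in\mathbb F$, the cube $x+k\{\pm1\}^5$ contains exactly two codewords, and they are opposite vertices.*

Fix a coordinate $i$. Consider the facet $\Phi=\{w\in\{\pm1\}^5:w_i=1\}$ together with six points of the $i$-th axis:
$$A=\Phi\ \cup\ \{35e_i,\,39e_i,\,43e_i,\,47e_i,\,51e_i,\,55e_i\}\subset\mathbb F^5 .$$
This set has $22$ points, and one of them is $55e_i=0$. We show that it is balanced.

Let $a$ be a frequency. The nonzero residues modulo $11$ are $\pm1,\pm2,\pm4,\pm8,\pm16$. So by Lemma 2(a), the four ratios $a_j/a_i$ with $j\ne i$ are $2,4,8,16$, up to order and signs. As $w$ runs over $\Phi$, the quotient $(a\cdot w)/a_i$ therefore runs over the residues of the sixteen integers
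$$1\pm2\pm4\pm8\pm16,\qquad\text{that is,}\qquad -29,\,-25,\,\dots,\,27,\,31 .$$
The six points on the axis contribute $35,39,\dots,55$. Together these are $22$ consecutive terms of an arithmetic progression with difference $4$, so they cover each residue modulo $11$ twice. Hence $A$ is balanced, and so is $kA$.

By Lemma 2(b), the set $x+kA$ contains exactly two codewords. One is $x$, which by Lemma 2(c) is the only codeword on the line $x+\mathbb Fe_i$. So $x+k\Phi$ contains exactly one codeword.

This holds for every $i$, and for $-k$ as well as $k$. Thus each of the ten facets of the cube contains exactly one codeword. The cube is the disjoint union of two facets, so it contains exactly two codewords. They share no facet, so they are opposite vertices.

### Step 2. A diagonal period

*There is a vector $v\in\{\pm1\}^5$ with $C+v=C$.*

By Step 1, some line with a direction $v\in\{\pm1\}^5$ contains at least two codewords. Fix this $v$, and put
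$$L(x)=|C\cap(x+\mathbb Fv)|\qquad(x\in\mathbb F^5).$$

Suppose $y$ and $y+kv$ are codewords, with $k\neq0$. Step 1, applied at $y+kv$, shows that $y+2kv$ is a codeword. Repeating this, we find that the whole line $y+\mathbb Fv$ lies in $C$. So $L$ takes only the values $0$, $1$ and $11$.

Summing (1) along the line $x+\mathbb Fv$ gives
$$\sum_{s\in S}L(x+s)=11 .$$
Suppose $L(x)=1$ for some $x$. The other ten terms then sum to $10$. None of them can be $11$, so all of them equal $1$. The value $1$ thus spreads from each point to all its neighbours, and $L$ is identically $1$. This contradicts the choice of $v$.

Hence $L$ takes only the values $0$ and $11$, which means that $C+v=C$.

### Step 3. Plane sections

*In every plane parallel to two coordinate axes, the codewords form a line.*

After changing signs of coordinates, we may assume that $v=(1,1,1,1,1)$. Let $a$ be a frequency. From $f(x+v)=f(x)$ we get $c_a\zeta^{a\cdot v}=c_a$, so $a_1+\dots+a_5=0$ in $\mathbb F$.

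An integer $\pm1\pm2\pm3\pm4\pm5$ is odd and has absolute value at most $15$. If it is divisible by $11$, it equals $\pm11$, and the signs are those of $\pm(1-2+3+4+5)$. So by Lemma 2(a), the coordinates of $a$ or of $-a$ are $1,-2,3,4,5$ in some order. These are the nonzero squares $\{1,3,4,5,9\}$ of $\mathbb F$, which form a multiplicative group. Therefore
$$a_i/a_j\in\{3,4,5,9\}\qquad\text{for every frequency $a$ and all } i\ne j. \tag{3}$$

Now take a plane parallel to $e_i$ and $e_j$. By Lemma 2(c) it contains exactly $11$ codewords, and the direction of a line joining two of them is orthogonal to some frequency. By (3), this direction is one of the **four** directions
$$e_i-\lambda e_j,\qquad\lambda\in\{3,4,5,9\}.$$

Pick one of the $11$ codewords. The other ten lie on four lines through it, so one of these lines, say $\ell$, contains at least four codewords. A codeword of the plane outside $\ell$ would be joined to these four in four different directions, none of them the direction of $\ell$. That would make five directions. So all $11$ codewords lie on $\ell$.

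### Step 4. $C$ is a hyperplane

By Lemma 2(c), $C$ is the graph $x_5=g(x_1,\dots,x_4)$ of a function $g:\mathbb F^4\to\mathbb F$. In each variable separately, $g$ is affine by Step 3 and injective by Lemma 2(c).

Each difference $g(x+e_i)-g(x)$ is therefore affine in each variable separately, and it is never zero. An affine function $\mathbb F\to\mathbb F$ with no zero is constant. So each of these differences is constant in every variable, and hence constant. It follows that $g$ is affine, and
$$C=\{x\in\mathbb F^5: b\cdot x=c\}$$
for some nonzero $b\in\mathbb F^5$ and some $c\in\mathbb F$.

Condition (1) now says that $0,\pm b_1,\dots,\pm b_5$ are all the elements of $\mathbb F$. After permuting coordinates, changing signs and translating, we have $b=(1,2,3,4,5)$ and $c=0$. That is, $T=\Lambda$. ∎

## 4. Proof of Theorem B

Let $2n+1$ be prime, let $T\subset\mathbb R^n$ be a tiling by crosses, and put $Q=[0,1)^n$. The half-open cubes $t+s+Q$, with $t\in T$ and $s\in S$, partition $\mathbb R^n$. Indeed, the family is locally finite, so for each $x$ exactly one of the cubes contains $x+(\varepsilon,\dots,\varepsilon)$ in its interior for all small $\varepsilon>0$. A half-open cube has this property exactly when it contains $x$. From now on we use the half-open crosses $t+S+Q$, and call $t+Q$ the *central cube* of such a cross.

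We first show that *every axis-parallel line $y+\mathbb Re_i$ meets a central cube*. By the partition property, the set
$$T_y=\{z\in\mathbb Z^n:\ y+z\in T+Q\}$$
satisfies (1). By Lemmas 1 and 2(c), it contains a point of $\mathbb Ze_i$, as required.

Now fix $i$. The cubes that meet the line $y+\mathbb Re_i$ cut it into consecutive unit intervals. So all crosses $t+S+Q$ that meet this line have the same value of $t_i$ modulo $1$. Call this value $\alpha(y)$.

Choose a cross whose central cube meets the line. For every $j$ and every real $h$ with $|h|\le1$, the shifted line $y+he_j+\mathbb Re_i$ meets the same cross, either in its central cube or in an arm. Hence $\alpha(y+he_j)=\alpha(y)$. Since $y$ was arbitrary, $\alpha$ is constant.

Thus, for each $i$, the $i$-th coordinates of all points of $T$ are congruent modulo $1$. So $T$ is regular. ∎

Theorem B with $n=5$, together with Section 3, proves Theorem A in full.
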